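\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Zeta functions and $p$-class numbers]{Zeta functions do not determine $p$-class numbers in degree $4p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every positive rational number $a/b$ is the quotient of the class numbers of two solvable number fields of degree $4ab$ with isomorphic adele rings. For a prime quotient $p\ne3$, solvable fields of smaller degree cannot achieve this. We also find all degrees in which solvable fields with equal zeta functions can have different class numbers.
\end{abstract}
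\maketitle

\section*{Introduction}

From the Dedekind zeta function of a number field $K$ one can read off the product of the class number $h(K)$ and the regulator, but not $h(K)$ itself. De Smit and Perlis \cite{dSP} found two fields of degree $8$ with equal zeta functions whose class numbers differ by a factor $2$. De Smit \cite{dS98} found a factor $3$ in degree $8$, and Bosma and de Smit \cite{BdS} studied the quotients that occur in degree at most $15$. The examples in these papers come from machine computation.

This work raised the question whether the $p$-parts of the two class numbers can differ for a given odd prime $p$, and in which degree. De Smit \cite{dS04} proved that the degree is at least $2p+2$. We come within a factor $2$ of this bound, and we prescribe the whole quotient. Call a number field \emph{solvable} if its normal closure over $\Q$ has a solvable Galois group.

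\begin{theorem}\label{t1}
Let $a$, $b$, $n$ be positive integers with $ab\mid n^2$. There are infinitely many pairs of totally real solvable fields $K$, $K'$ of degree $4n$ with $\zeta_K=\zeta_{K'}$ and $h(K)/h(K')=a/b$. They can be chosen with isomorphic adele rings.
\end{theorem}

Thus $a/b$ occurs in degree $4ab$, and both $p$ and $p^2$ occur in degree $4p$. We do not decide whether the bound $2p+2$ is always attained. By \cite{dS04} this would require the Galois group $\mathrm{GL}_2(\F_p)/\F_p^{*2}$, to which our method does not apply. For solvable fields the next two theorems give exact answers.

\begin{theorem}\label{t2}
Let $p\neq3$ be prime. The least degree of two solvable fields with equal zeta functions and different $p$-class numbers is $4p$.
\end{theorem}

For $p=3$ the least degree is $8$, by \cite{dS98,dS04}.

\begin{theorem}\label{t3}
Two solvable fields of degree $n$ with equal zeta functions and different class numbers exist if and only if there are primes $p$, $q$, $r$, not necessarily distinct, with $pqr\mid n$ and $q\mid p(p-1)$.
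\end{theorem}

Two subfields of a Galois number field have equal zeta functions exactly when their subgroups induce the same permutation character. De Smit and Lenstra \cite{dSL} proved that two non-conjugate subgroups of index $n$ with this property exist in some finite solvable group if and only if $n$ is as in Theorem~\ref{t3}. So the ``only if'' part is theirs, and our groups are modelled on their construction.

We control class groups by adding tamely ramified primes one or two at a time. Ozaki \cite{Oz} and Hajir, Maire and Ramakrishna \cite{HMR} prescribe $p$-class field towers in this way, but they enlarge the base field at each step. To keep the degree fixed we twist by characters, as in the method of Scholz and Reichardt \cite[Ch.~2]{Se}, and we shrink a Selmer group by the technique of Mazur and Rubin \cite{MR}.

\section*{Permutation characters}

Call a finite group \emph{$\ell$-cyclic} if it has a normal $\ell$-subgroup with cyclic quotient. Write $h_\ell$ for the $\ell$-part of the class number. We use the following result of Conlon \cite{Co} and Boltje \cite{Bo}; see also Perlis \cite{Pe}.

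\begin{quote}
$(*)$ Let $N/k$ be Galois with group $G$. If every $\ell$-cyclic subgroup of $G$ has equally many fixed points on $\coprod_i G/H_i$ and on $\coprod_i G/H_i'$, then $\prod_i h_\ell(N^{H_i})=\prod_i h_\ell(N^{H_i'})$.
\end{quote}

For primes $p$, $q$ with $q\mid p(p-1)$ we define a group $G$ of order $pq^2$, with a normal subgroup $C$ of order $p$ and subgroups $H$, $H'$ of order $q$. If $q\ne p$, then $G=C\rtimes(H\times H')$, where both $H$ and $H'$ act non-trivially on $C$. If $q=p$, then $G$ is the group of upper unitriangular $3\times3$ matrices over $\F_p$, its centre is $C$, and $H$, $H'$ consist of the elementary matrices in positions $(1,2)$, $(2,3)$. Given a $G$-extension $N/k$, put
\[
K=N^H,\quad K'=N^{H'},\quad F=N^{CH},\quad F'=N^{CH'},\quad M=FF'=N^C .
\]
Then $F$ and $F'$ are distinct cyclic extensions of $k$ of degree $q$. We call $N$ a \emph{lift} of $(F,F')$.

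\begin{lemma}\label{l1}
Every subgroup of $G$ other than $CH$ and $CH'$ has equally many fixed points on $G/H\amalg G/CH'$ and on $G/H'\amalg G/CH$. We have $\zeta_K/\zeta_{K'}=\zeta_F/\zeta_{F'}$, and $h_\ell(K)/h_\ell(K')=h_\ell(F)/h_\ell(F')$ for all primes $\ell\ne p$.
\end{lemma}

\begin{proof}
A subgroup with a fixed point lies in $CH$ or $CH'$, say in $CH$. The proper subgroups of $CH$ are $1$, $C$ and the conjugates of $H$. On either set they have $pq+q$, $q$ and $q$ fixed points. As $CH$ and $CH'$ are neither cyclic nor $\ell$-cyclic, the remaining assertions follow from the Artin formalism and $(*)$.
\end{proof}

\section*{Class field theory}

Fix a prime $p$ and a totally real field $B$. Let $A(B)$ be the $p$-part of the class group, and put $U(B)=\OO_B^*/\OO_B^{*p}$. A \emph{character of $B$} is a continuous homomorphism $\varphi$ from the idele class group, or equivalently from the absolute Galois group, to $\F_p$ that is trivial at the infinite places. Its local components are $\varphi_v$. The $\F_p$-dual is denoted by $^\vee$.

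For a finite set $S$ of finite primes, let $V_S\subset B^*/B^{*p}$ be the finite group of classes whose valuations outside $S$ are divisible by $p$. Given spaces $L_v$ of characters $B_v^*\to\F_p$ for $v\in S$, put
\begin{align*}
X&=\{\varphi\text{ unramified outside }S:\ \varphi_v\in L_v\text{ for all }v\in S\},\\
Y&=\{y\in V_S:\ L_v\text{ vanishes on }y\text{ for all }v\in S\}.
\end{align*}

\begin{lemma}\label{l2}
Suppose that $p$ is odd.

\textup{(a)} Let $S'$ be a finite set of primes disjoint from $S$. Given characters of $B_v^*$ for $v\in S$ and of $\OO_v^*$ for $v\in S'$ come from a character of $B$ unramified outside $S\cup S'$ if and only if their sum vanishes on $V_S$.

\textup{(b)} For any group of automorphisms of $B$ of order prime to $p$ that preserves $S$ and the family $(L_v)$, there is an isomorphism of modules
\[
Y\oplus\bigoplus_{v\in S}L_v^\vee\cong X^\vee\oplus U(B)\oplus\F_p[S].
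\]

\textup{(c)} Let $f\in V_S^\vee$, and let $g$ lie in the group of a finite Galois $p$-extension of $B$. There are infinitely many primes $\gq$ of degree one and of norm $1$ modulo $p$, with Frobenius conjugate to $g$, for which some ramified character $\varepsilon$ of $B_\gq^*$ induces $f$.
\end{lemma}

\begin{proof}
Take the idele class group modulo $p$-th powers and modulo the local units outside $S\cup S'$. The map to this vector space from $\bigoplus_S B_v^*/B_v^{*p}\oplus\bigoplus_{S'}\OO_v^*/\OO_v^{*p}$ has the image of $V_S$ as its kernel. This gives (a). With $E_S$ the group of $S$-units and $\mathrm{Cl}_S$ the $S$-class group, we get exact sequences
\begin{gather*}
0\to Y\to V_S\to\textstyle\bigoplus_{S}L_v^\vee\to X^\vee\to \mathrm{Cl}_S/p\to0,\\
0\to E_S/p\to V_S\to \mathrm{Cl}_S[p]\to0 .
\end{gather*}
For a group of order prime to $p$ we have $\mathrm{Cl}_S/p\cong\mathrm{Cl}_S[p]$ and $E_S/p\cong U(B)\oplus\F_p[S]$, whence (b). Since $\mu_p\not\subset B$, the Galois group of $B(\mu_p,\sqrt[p]{V_S})/B$ has no quotient of order $p$. This field is therefore linearly disjoint from every Galois $p$-extension, and (c) follows from Kummer theory and Chebotarev's theorem.
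\end{proof}

The next lemma is classical genus theory, and it includes $p=2$. Let $\psi$ be a character of $B$ whose set $S$ of ramified primes is non-empty and prime to $p$, and take $L_v=\F_p\psi_v$. Let $B_1/B$ be the corresponding extension, $C$ its group, and $A=A(B_1)$. Let $A_0\subset A$ be generated by the $p$-parts of the classes of the primes over $S$. Note that $C$ acts trivially on $A_0$. A subscript $C$ denotes coinvariants.

\begin{lemma}\label{l3}
\textup{(a)} The group $(A/A_0)_C\otimes\F_p$ is canonically dual to $X/\F_p\psi$.

\textup{(b)} There are canonical exact sequences
\[
0\to A_C\to\mathcal G\to C\to0,\qquad
U(B)\xrightarrow{\ \iota\ }\bigoplus_{v\in S}\OO_v^*/\OO_v^{*p}\to\mathcal G\to A(B)\to0 .
\]
In particular, if $A=A_0$, then $h_p(B_1)=h_p(B)\,p^{|S|-1-\operatorname{rank}\iota}$.
\end{lemma}

\begin{proof}
The group $X$ consists of the characters that become unramified over $B_1$ and trivial at the primes over $S$. A $C$-invariant unramified character of $B_1$ defines an abelian extension of $B$, whose Galois group is split over $C$ by an inertia group. So it comes from a character of $B$, which proves (a).

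Let $\mathcal G$ be the group of the largest abelian $p$-extension of $B$ that is unramified over $B_1$. The first sequence is exact because $C$ is cyclic. By tameness, an abelian $p$-extension of $B$ becomes unramified over $B_1$ exactly when it is unramified outside $S$ and its ramification indices divide $p$. This gives the second sequence.
\end{proof}

\section*{Odd primes}

\begin{proposition}\label{p1}
Let $q\mid p-1$, and let $F\ne F'$ be totally real cyclic extensions of degree $q$ of a field $k$ of degree $d$. For each integer $j$ with $|j|\le d$ there are infinitely many totally real lifts of $(F,F')$ with
\[
h(K)/h(K')=p^j\,h(F)/h(F').
\]
\end{proposition}

\begin{proof}
By symmetry assume $j\ge0$. Let $\Delta=\Gal(M/k)=H\times H'$ act on $C$ through $\theta\colon\Delta\to\F_p^*$. Let $\Lambda$ be the set of homomorphisms $\Delta\to\F_p^*$ that are not powers of $\theta$. It contains every non-trivial homomorphism that is trivial on $H$ or on $H'$. A superscript $\lambda$ denotes an eigenspace. Put $U=U(M)$. By Dirichlet's theorem $\dim U^\lambda=d$ for $\lambda\in\Lambda$. Choose $\chi\in\Lambda$ trivial on $H$ and a subspace $W\subset U^\chi$ of dimension $j$.

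Consider characters $\psi$ of $M$ with $\psi\circ\delta=\theta(\delta)\psi$ for all $\delta\in\Delta$. Let $S$ be the set of ramified primes, and form $X$ and $Y$ with $L_v=\F_p\psi_v$. We require that $S$ is prime to $p$, that $\Delta$ permutes $S$ freely, and that $W\subset Y$. These conditions hold for $\psi=0$, with which we start. Let $X_\lambda$ consist of the $\varphi\in X$ with $\varphi\circ\delta=\lambda(\delta)\varphi$ for all $\delta$. The modules $\bigoplus L_v^\vee$ and $\F_p[S]$ are free of the same rank, so Lemma~\ref{l2}(b) gives
\begin{equation}\label{e1}
\dim Y^\lambda=\dim X_\lambda+d\qquad(\lambda\in\Lambda).
\end{equation}

We modify $\psi$ as follows. Take $g\in X^\vee$, and take $f\in V_S^\vee$ vanishing on $V_S^\theta$ and on $W$. Choose $\gq\notin S$, unramified over $k$, and $\varepsilon$ as in Lemma~\ref{l2}(c). The characters $\theta(\delta)\,\varepsilon\circ\delta^{-1}$ at the primes $\delta\gq$ have sum zero on $V_S$, because $\sum\theta(\delta)\delta^{-1}$ maps $V_S$ into $V_S^\theta$. By Lemma~\ref{l2}(a) their restrictions to the local units come from a character $\eta$ that is trivial at $S$ and ramified only at the $\delta\gq$. After averaging we have $\eta\circ\delta=\theta(\delta)\eta$. Replace $\psi$ by $\psi+\eta$. The requirements still hold, and the effect is this:
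\begin{enumerate}
\item[(i)] $U^\lambda\cap Y$ is replaced by its intersection with $\ker f$;
\item[(ii)] if $f(Y^\lambda)\ne0$, then $X_\lambda$ is replaced by $\{\varphi\in X_\lambda:\varphi(g)=0\}$.
\end{enumerate}
Statement (i) is clear. For (ii), let $\varphi$ lie in the new $X_\lambda$, and take $y$ in the old $Y^\lambda$ with $f(y)\neq0$. Reciprocity gives $0=\sum_\delta\varphi_{\delta\gq}(y)=|\Delta|\,\varphi_\gq(y)$. As $y$ generates $\OO_\gq^*/\OO_\gq^{*p}$, the character $\varphi_\gq$ is unramified. It is also a multiple of the ramified character $\psi_\gq+\eta_\gq$, so it is zero. Hence $\varphi$ lies in the old $X_\lambda$ and $\varphi(g)=0$. The reverse inclusion is immediate.

At each step choose $g$ non-zero on every non-zero $X_\lambda$. For each $\lambda\in\Lambda$, choose $f$ non-zero on $U^\lambda\cap Y$ if this space differs from $W^\lambda$, and non-zero on $Y^\lambda$ if $Y^\lambda\ne W^\lambda$. By \eqref{e1}, we can have $Y^\lambda=W^\lambda$ only if $\lambda=\chi$ and $X_\chi=0$. So from some step onwards $U^\lambda\cap Y=W^\lambda$ for all $\lambda\in\Lambda$, and $X_\lambda=0$ for all $\lambda\in\Lambda$ other than $\chi$. Moreover, each step lowers $\dim X_\chi$ if it is positive. Thus infinitely many of the successive characters $\psi$ satisfy
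\begin{equation}\label{e2}
U^\lambda\cap Y=W^\lambda\quad\text{and}\quad X_\lambda=0\qquad\text{for all }\lambda\in\Lambda .
\end{equation}

Such a $\psi\ne0$ defines a totally real lift $N$. Put $A=A(N)$, and view each $\lambda$ as having values in $\Z_p^*$. Since $\ker\theta$ is central in $G$, the sum $A^-=\bigoplus_{\lambda\in\Lambda}A^\lambda$ is a direct summand of the $G$-module $A$. By \eqref{e2}, Lemma~\ref{l3}(a) and Nakayama's lemma we have $A^-\subset A_0$, so $C$ acts trivially on $A^-$. The kernel of $\iota$ is $U\cap Y$. With $t=|S|/|\Delta|$, Lemma~\ref{l3}(b) now gives
\[
|A^\lambda|=|A(M)^\lambda|\cdot p^{\,t-d+\dim W^\lambda}\qquad(\lambda\in\Lambda).
\]
As $H$ has order prime to $p$, we have $A(K)=A^H$ and $A(F)=A(M)^H$, and likewise for $H'$. Multiply over the $\lambda$ that are trivial on $H$, and divide by the product over those trivial on $H'$. The factors for $\lambda=1$ cancel, and we find $h_p(K)/h_p(K')=p^jh_p(F)/h_p(F')$. Lemma~\ref{l1} takes care of the other primes.
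\end{proof}

\section*{The prime two}

\begin{proposition}\label{p2}
Let $p=q=2$, and let $d\ge2$ be a power of $2$. There is an abelian field $k$ of degree $d$ with totally real quadratic extensions $F\ne F'$ that are isomorphic as fields, such that for $1\le|j|\le d$ infinitely many totally real lifts of $(F,F')$ satisfy $h(K)/h(K')=2^j$.
\end{proposition}

\begin{proof}
We have $2305=5\cdot461=48^2+1$, so $\Q(\sqrt{2305})$ has a cyclic $2$-class group and a unit of norm $-1$. If two primes congruent to $1$ modulo $4$ are fourth powers modulo each other, then the quadratic field with their product as discriminant has narrow class number divisible by $8$ (Scholz \cite{Sc}). Here $461\equiv1\bmod5$ and $53^4\equiv5\bmod461$. So $\Q(\sqrt{2305})$ has a totally real unramified cyclic extension $L$ of degree $8$. The group $\Gal(L/\Q)$ is dihedral of order $16$. It is generated by the inertia groups, so those at $5$ and those at $461$ give its two classes of reflections.

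Let $k_0$ be the maximal real subfield of $\Q(\mu_{2d})$, and put $k=k_0(\sqrt5)$ and $N_0=k_0L$. Both $5$ and $461$ are $5$ modulo $8$, so they are inert in $k_0$, and $k$ has exactly two primes $\gp$, $\gp'$ over $461$. The group of $N_0/k$ is $G$, the dihedral group of order $8$. Only $\gp$ and $\gp'$ ramify, and we may assume that their inertia groups are the conjugates of $H'$ and of $H$, respectively. The groups $H$ and $H'$ are conjugate in $\Gal(N_0/\Q)$. Hence the subfields $K_0$, $K_0'$, $F$, $F'$ attached to $N_0$ satisfy $K_0\cong K_0'$ and $F\cong F'$.

The extension $F/k$ is ramified only at $\gp$. The prime $\gp'$ splits in $F$, as the normalizer of $H$ is $CH$. Write $K_0=F(\sqrt\gamma)$. This extension of $F$ is ramified at one of the two primes over $\gp'$ and nowhere else. The symmetric statements hold for $F'$ and $K_0'=F'(\sqrt{\gamma'})$.

In each step of $\Q\subset k_0\subset k\subset F$ at most one prime ramifies. A cyclic $2$-extension with this property preserves oddness of the narrow class number, so $k$, $F$ and $F'$ have odd narrow class number. For each of these fields the signature map on $U$ is therefore bijective. The real places of $M$ over a place of $k$ are the pairs of places of $F$ and $F'$ over it. If $u\in U(F)$ and $u'\in U(F')$ have a totally positive product, it follows that their signatures come from $k$ and agree, so that $u=u'\in U(k)$. Hence, inside $M^*/M^{*2}$, the groups $U(F)$ and $U(F')$ meet in $U(k)$, and their product has no non-trivial totally positive element.

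By symmetry assume $j>0$. Choose independent linear forms $f_1,\dots,f_j$ on $U(F')/U(k)$, which has dimension $d$. We choose distinct primes $\gq_i\nmid 2\cdot2305$ of $k$ in turn, together with totally real fields $k(\sqrt{\beta_i})$ ramified exactly at $\gq_i$. We ask that $\gq_i$ splits completely in $M$, and that the quadratic residue symbol at some prime of $M$ over it is
\[
\text{trivial on $U(F)$ and $\beta_1,\dots,\beta_{i-1}$},\qquad
\text{$(-1)^{f_i}$ on $U(F')$},\qquad \text{$-1$ on $\gamma$}.
\]
The elements $\gamma,\beta_1,\dots,\beta_{i-1}$ are totally positive and independent modulo $M^{*2}$, so the previous paragraph and Chebotarev's theorem give infinitely many $\gq_i$. Then $\beta_i$ exists because $h(k)$ is odd and all units of $k$ are squares modulo $\gq_i$.

Suppose that two totally real quadratic extensions of $k$ are each ramified at a single odd prime, and that these primes differ. By Hilbert reciprocity, the first prime splits in the second extension if and only if the second prime splits in the first. So $\beta_i$ is a local square at $\gp$, at $\gp'$, and at $\gq_l$ for all $l\ne i$.

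Put $\beta=\beta_1\cdots\beta_j$. Multiply the homomorphism onto $G$ that defines $N_0$ by the character of $k(\sqrt\beta)$, with values in $C$. This gives a totally real lift with $K=F(\sqrt{\gamma\beta})$ and $K'=F'(\sqrt{\gamma'\beta})$. The character $\psi$ of $K/F$ is ramified at one prime over $\gp'$ and at the set $T$ of the $2j$ primes over the $\gq_i$.

We claim that $X=\F_2\psi$ in Lemma~\ref{l3}. Let $X_0$ be the group of characters $\varphi$ of $F$ that are unramified outside $T$ and have $\varphi_v\in\F_2\psi_v$ for $v\in T$. Then $X\subset X_0+\F_2\psi$. The conjugate of $\psi$ over $k$ differs from $\psi$ by the character of $M/F$, which is trivial at $T$. So $\Gal(F/k)$ acts on $X_0$, and if $X_0\neq0$ it fixes some $\varphi\ne0$. This $\varphi$ defines a quartic Galois extension of $k$, which is unramified over $F$ at $\gp$. Its inertia field at $\gp$ is quadratic over $k$ and unramified outside the $\gq_i$. As $h(k)$ is odd, $\varphi$ is thus given by the square root of a non-empty product of the $\beta_i$. If $\beta_i$ occurs and $v\mid\gq_i$, then $\varphi_v$ is given by $\sqrt{\beta_i}$, while $\psi_v$ is given by $\sqrt{\gamma\beta_i}$ and $\gamma$ is not a square at $v$. So $\varphi_v\notin\F_2\psi_v$. This contradiction proves the claim.

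It follows that $A=A_0$ for $K/F$, and the same argument applies to $K'/F'$. By reciprocity, the component of $\iota$ over $461$ is the sum of the other components. For $K/F$ these vanish. For $K'/F'$ both components over $\gq_i$ equal $f_i$, since their sum is $f_i$ evaluated on the norm to $k$. So the two ranks are $0$ and $j$, and Lemma~\ref{l3} gives $h_2(K)=2^{2j}$ and $h_2(K')=2^{j}$. The odd parts agree by Lemma~\ref{l1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We may assume $a\ne b$. Write $n=2^mp_1\cdots p_s$ with odd primes $p_i$, not necessarily distinct. Then $a/b=2^jp_1^{j_1}\cdots p_s^{j_s}$ with $|j|\le2m\le2^m$ and $|j_i|\le2$.

We first find two distinct totally real solvable fields of degree $2^{m+2}$, quadratic over a common subfield, with equal zeta functions and class number quotient $2^j$. If $j=0$, take $F$ and $F'$ from Proposition~\ref{p2} with $d=2^{m+1}$. If $j\ne0$, take $K$ and $K'$ from Proposition~\ref{p2} with $d=2^m$, and replace $K'$ by a conjugate that contains $F$.

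Apply Proposition~\ref{p1} to this pair, with $q=2$, the prime $p_1$ and the exponent $j_1$. This is allowed because the common subfield has degree at least $2$. The degree is multiplied by $p_1$ and the quotient by $p_1^{j_1}$, and the zeta functions still agree by Lemma~\ref{l1}. The new fields are again distinct, totally real and solvable, and they are quadratic over $N^{H\times H'}$. So we can continue with $p_2,\dots,p_s$. The last step offers infinitely many choices. Adele rings are treated in the final section.
\end{proof}

\section*{Other degrees}

\begin{proposition}\label{p3}
Let $p=q$ be odd, and let $F\ne F'$ be cyclic extensions of degree $p$ of a totally real field $k$ of degree $d$. Let $P$ and $P'$ be non-empty sets of primes of $k$ of norm $1$ modulo $p$, with $|P|+|P'|\le d+1$, such that $M/k$ is unramified outside $P\cup P'$. Suppose that the primes in $P$ split in $F$ but not in $F'$, and those in $P'$ split in $F'$ but not in $F$. Then some lift of $(F,F')$ has
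\[
h(K)/h(K')=p^{(p-1)(|P|-|P'|)}\,h(F)/h(F').
\]
\end{proposition}

\begin{proof}
The decomposition groups of $M/k$ are cyclic and $G$ has exponent $p$. So the homomorphism from the absolute Galois group of $k$ onto $G/C$ lifts locally to $G$ at every place. It therefore lifts globally \cite[\S2.1]{Se}, say to $\rho$, and every such $\rho$ is surjective. Identify $C$ with $\F_p$, so that $\rho$ can be twisted by characters of $k$.

Call $\rho$ \emph{admissible} if its decomposition groups are $CH$ at $P$ and $CH'$ at $P'$, and the set $T$ of its ramified primes outside $P\cup P'$ consists of primes that do not divide $p$ and split completely in $M$. At a prime in $P\cup P'$ the local characters form a plane, so a local twist gives the required decomposition group. At any other ramified prime a local twist removes the ramification. By Lemma~\ref{l2}(a) and (c), these local twists come from a global character with just one further ramified prime, which we can take split in $M(\mu_p)$. So an admissible $\rho$ exists.

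Put $S=P\cup P'\cup T$. Form $X$ and $Y$ with $L_v=\F_p\rho_v$ for $v\in T$, and with all local characters allowed at $P\cup P'$. The group $X$ contains the plane of characters of $M/k$, and Lemma~\ref{l2}(b) gives
\begin{equation}\label{e3}
\dim Y=\dim X+d-1-|P|-|P'|\ge\dim X-2 .
\end{equation}
Let $\gq_1,\gq_2\notin S$ be distinct primes that split completely in $M(\mu_p)$, with ramified characters $\varepsilon_1$, $\varepsilon_2$ that induce the same $f\in V_S^\vee$. By Lemma~\ref{l2}(a) there is a character $\eta$, trivial at $S$ and ramified only at $\gq_1$ and $\gq_2$, that equals $\varepsilon_1$ and $-\varepsilon_2$ on the local units there. Twisting by $\eta$ preserves admissibility and adds $\gq_1$, $\gq_2$ to $T$.

By Lemma~\ref{l2}(c), any given non-trivial element of $U(F)$ or $U(F')$ is a non-residue at a prime over some $\gq_1$, and a matching $\gq_2$ exists. After finitely many twists, $U(F)$ and $U(F')$ thus inject into the local units modulo $p$-th powers at the primes over $T$. Further twists preserve this.

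Next suppose $\dim X>2$, and let $k_X$ be the extension of $k$ defined by $X$. By \eqref{e3} we can choose $f$ non-zero on $Y$. Since $N\cap k_X=M$, we can choose $\gq_1$ split in $k_X$ with Frobenius generating $C$. Choose $\gq_2$ split in $M$ but not completely split in $k_X$. Let $\varphi'$ lie in the new $X$. Reciprocity, applied to $y\in Y$ with $f(y)\ne0$, shows that $\varphi'=\varphi+c\eta$ with $c\in\F_p$ and $\varphi$ in the old $X$. The new local conditions say that $\varphi=c\rho$ at $\gq_1$ and at $\gq_2$. The first gives $c=0$, and the second then says that $\varphi$ vanishes at $\gq_2$. So $X$ has become smaller, and we may assume $\dim X=2$.

Let $R$ be the set of primes of $k$ with inertia group $C$. It consists of $T$ and the primes of $P\cup P'$ that are unramified in $M$. Let $\Gamma$ be the Galois group over $k$ of the maximal unramified pro-$p$ extension of $N$ in which the primes over $R$ split completely. We claim that $\Gamma=G$. At a prime in $P$ the inertia group in $\Gamma$ has order $p$, so the decomposition group is abelian. It maps onto $CH$. It also contains an element $x$ of order $p$ that generates $CH/C$: take a generator of inertia if the prime ramifies in $M$, and otherwise note that the decomposition group is isomorphic to $CH$. A prime in $P'$ gives $x'$ in the same way.

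All characters of $\Gamma$ lie in $X$, so $x$ and $x'$ generate $\Gamma$. Let $(\Gamma_i)$ be the lower central series. Then $\Gamma/\Gamma_3$ has order at most $p^3$, so it equals $G$, and $\Gamma_2/\Gamma_3=C$. Each of $x$ and $x'$ commutes with an element that generates $\Gamma_2/\Gamma_3$. Hence $\Gamma_3=\Gamma_4$, so $\Gamma_3=1$, as claimed.

An unramified abelian $p$-extension of $K$ in which the primes over $R$ split therefore lies in $N$. It is not $N$, because over a prime in $P$ the extension $N/K$ is either ramified somewhere, or inert at a prime over $R$. So the primes over $R$ generate $A(K)$, and they all ramify in $K/F$. Lemma~\ref{l3} gives $h_p(K)=h_p(F)\,p^{\,t-pd}$, where $t$ is the number of primes that ramify in $K/F$. Likewise $h_p(K')=h_p(F')\,p^{\,t'-pd}$.

A prime in $T$ contributes $p$ to both $t$ and $t'$. A prime in $P\cap R$ contributes $p$ to $t$ and $1$ to $t'$. Any other prime in $P$ has the $p$ conjugates of $H$ as its inertia groups, so it contributes $p-1$ to $t$ and $0$ to $t'$. By symmetry $t-t'=(p-1)(|P|-|P'|)$, and Lemma~\ref{l1} finishes the proof.
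\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Necessity follows from \cite{dSL}. Conversely, write $n=pqd$ with $d\ge2$ and $q\mid p(p-1)$. If $n$ is a power of $2$, use Proposition~\ref{p2}. For any other even $n$ we can arrange that $q=2$ and $p$ is odd. So assume that $q\ne p$ or that $n$ is odd. Let $k$ be a real cyclic field of degree $d$, with Galois group generated by $\sigma$. We shall take $F'=\sigma F$. The fields $K$ and $K'$ of any lift are then solvable of degree $n$, with equal zeta functions.

If $q\ne p$, the Grunwald--Wang theorem gives a totally real cyclic $F/k$ of degree $q$ in which some prime $\gp$ splits while $\sigma\gp$ does not. Apply Proposition~\ref{p1} with $j=1$.

Let $q=p$ and $d\ge5$. We use a two-prime device of the kind found in \cite{KLR}. For each $c=(c_+,c_-)\in\F_p^2$, Lemma~\ref{l2} gives a character $\eta_c$ of $k$ ramified at a single prime $\gp_c$. We take the $\gp_c$ over distinct rational primes that split completely in $k(\mu_p)$. The characters $\eta_c\circ\sigma^{\pm1}$ ramify at distinct primes, so they are independent. Lemma~\ref{l2} therefore gives a prime $\gp$ over another such rational prime, and a character $\eta$ ramified exactly at $\gp$, whose values on Frobenius elements satisfy
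\[
\eta(\sigma^{\pm1}\gp_c)=-\eta_c(\sigma^{\pm1}\gp_c),\qquad \eta_c(\sigma^{\pm1}\gp)=-c_\pm\qquad\text{for all }c.
\]
Now take $c_\pm=\eta(\sigma^{\pm1}\gp)$, and let $F$ correspond to $\eta+\eta_c$. The primes $\sigma^{\pm1}\gp$ and $\sigma^{\pm1}\gp_c$ split in $F$. Put $P'=\{\gp,\gp_c\}$. Let $P$ consist of $\sigma\gp$, $\sigma\gp_c$ and one more prime that splits in $F(\mu_p)$ and is inert in $F'$. Proposition~\ref{p3} gives the quotient $p^{p-1}$.

Finally let $q=p$ and $d=3$. If $p\equiv1\bmod3$, we can use $q=3$ instead. Otherwise it suffices to choose $k$ with an unramified $F$ such that $\sigma F\ne F$, for then Proposition~\ref{p3} applies with $|P|=2$ and $|P'|=1$. Note that $1+\sigma+\sigma^2$ kills $A=A(k)$. For $p\equiv2\bmod3$ it follows that $A$ has no quotient module of order $p$. So any $k$ with $p\mid h(k)$ will do, and Uchida \cite{U} proved that every positive integer divides the class number of some cyclic cubic field.

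For $p=3$ take $k$ of conductor $7\cdot181$. These two primes are cubes modulo each other, since $181\equiv-1\bmod7$ and $7^6\equiv-1\bmod181$. So $A\ne A_0$, by Lemma~\ref{l3}(a) with $B=\Q$. In a cyclic cubic field the ramified primes generate the ambiguous classes, so $\sigma$ acts non-trivially on $A$. As $3A=(\sigma-1)^2A$, it acts non-trivially on $A/3A$. Having order $3$, it moves some subgroup of index $3$, which gives $F$.
\end{proof}

\section*{Small degrees}

\begin{proof}[Proof of Theorem~\ref{t2}]
Degree $4p$ occurs by Theorem~\ref{t1}. Take non-isomorphic solvable fields of degree $n<4p$ with equal zeta functions. In this section $G$ is the Galois group of their common normal closure. It acts faithfully on two non-isomorphic sets $\Omega=G/H$ and $\Omega'=G/H'$ with the same character. By \cite{dSL}, the number $n$ is a product of at least three primes, so $p\ge5$ and $p\nmid n$. By $(*)$ it suffices to compare fixed points of $p$-cyclic subgroups, and we may assume that $p$ divides $|G|$.

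We use two standard facts. First, for any subgroup $P$, the orbit sets $P\backslash\Omega$ and $P\backslash\Omega'$ have the same character for the normalizer of $P$. Second, a primitive action of a solvable group is determined by its character. Indeed, modulo the kernel, a minimal normal subgroup is regular in any action with that character, and its complements are conjugate.

So $\Omega$ is imprimitive, and $G$ embeds in an iterated wreath product of primitive solvable groups whose degrees are proper divisors of $n$. One of these groups has order divisible by $p$. It lies in some $\mathrm{AGL}_s(\F_\ell)$ with $\ell\ne p$ and $\ell^s<2p$, which forces $p+1=\ell^s=2^s$ with $s\ge3$. Thus $n=m(p+1)$ with $m=2$ or $3$, and $\Omega$ has either $m$ blocks of size $p+1$ or $p+1$ blocks of size $m$.

Consider the first case. The kernel of the action on the blocks contains an element of order $p$, so its orbits are the blocks. By the two facts, its orbits on $\Omega'$ form an isomorphic $G$-set of $m$ blocks, which we identify with the first. Let $D=P\langle c\rangle$, where $P$ is a normal $p$-subgroup of $D$. On each block, $P$ acts trivially or has orbits of lengths $1$ and $p$. Let $O$ and $O'$ be the sets of blocks of the second kind in $\Omega$ and $\Omega'$. As $D$-sets we have $P\backslash\Omega\cong\Omega^P\amalg O$, which has $n-(p-1)|O|$ elements, and likewise for $\Omega'$. Hence $O$ and $O'$ are $c$-stable subsets of equal size in a set of at most three elements. So $c$ has equally many fixed points on them. It has equally many on $P\backslash\Omega$ and $P\backslash\Omega'$ as well, and therefore $|\Omega^D|=|\Omega'^D|$.

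We reduce the second case to the first by finding a normal subgroup with orbits of length $p+1$. Let $Q$ be the kernel of the action on the $p+1$ blocks. Then $G/Q$ contains a $p$-cycle, so it is doubly transitive. By Huppert \cite{Hu}, a solvable doubly transitive group of degree $2^s$ lies in $\mathrm{A\Gamma L}_1(\F_{2^s})$. So $G/Q$ has the normal subgroups $V$ and $V\rtimes P$, where $V$ is the translation group and a Sylow $p$-subgroup $P$ of $G$ permutes $V\setminus\{0\}$ regularly. If $Q=1$, take $V$.

If $Q\neq1$, then $Q\subset S_m^{\,p+1}$ has a unique Sylow $m$-subgroup $E$. It is abelian, and its orbits are the blocks. The kernel $E_1=E\cap H$ of its action on the block $EH/H$ is normalized by the maximal subgroup $EH$. Suppose that $E_1\neq1$. Then its normalizer is $EH$, so distinct blocks have distinct kernels. The $E_1$-invariant vectors of $\Q[\Omega]$ with $E$-average zero are then the vectors of sum zero supported on that one block. Since $\Q[\Omega]\cong\Q[\Omega']$, exactly one $E$-orbit in $\Omega'$ has kernel $E_1$, and as an $EH$-set it has the same character as $EH/H$. By the second fact these $EH$-sets are isomorphic. This gives $\Omega\cong\Omega'$, a contradiction.

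Hence $|E|=m$, and the centralizer $Z$ of $E$ has index at most $2$ in $G$ and meets $Q$ in $E$. Its image in $G/Q$ contains $P$ and $V=[V,P]$. The preimage $W$ of $V$ in $Z$ is a central extension of $V$ by $E$, and we claim that it is abelian. This is clear for $m=3$. For $m=2$, squaring is a $P$-invariant quadratic form on $V$. It has a non-trivial zero as $s\ge3$, so it vanishes identically, and the claim follows. Now $W=E\times[W,P]$. The group $[W,P]$ is the commutator subgroup of the normal subgroup $WP$, and it maps isomorphically onto $V$. So it is normal, with orbits of length $p+1$.
\end{proof}

\section*{Adele rings}

It remains to show that the fields in the proof of Theorem~\ref{t1} satisfy $K\otimes\Q_\ell\cong K'\otimes\Q_\ell$ for every prime $\ell$. As they are totally real of equal degree, their adele rings are then isomorphic.

Let $N$ be a lift of $(F,F')$, and let $v$ be a prime of $k$ whose decomposition group $D$ contains neither $CH$ nor $CH'$. A finite $D$-set is determined by the numbers of fixed points of the subgroups of $D$. So Lemma~\ref{l1} gives
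\begin{equation}\label{e4}
(K\times F')\otimes_kk_v\cong(K'\times F)\otimes_kk_v .
\end{equation}
If this holds for all $v\mid\ell$, and if $F\otimes\Q_\ell\cong F'\otimes\Q_\ell$, then cancelling field factors gives $K\otimes\Q_\ell\cong K'\otimes\Q_\ell$.

For the lifts constructed in Proposition~\ref{p2}, the group $D$ is cyclic unless $v\mid461$. At the primes over $461$ the element $\beta$ is a local square, so
\[
K\otimes\Q_{461}\cong K_0\otimes\Q_{461}\cong K_0'\otimes\Q_{461}\cong K'\otimes\Q_{461}.
\]

For the lifts constructed in Proposition~\ref{p1}, we have $D=C$ if $N/M$ is ramified over $v$. Otherwise the inertia group $I$ meets $C$ trivially, and $D$ embeds in the abelian group $D/I\times G/C$. Since $CH$ and $CH'$ are non-abelian in this case, \eqref{e4} holds for every $v$. Each application of Proposition~\ref{p1} therefore preserves the isomorphism of adele rings. This completes the proof of Theorem~\ref{t1}.

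\end{document}
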